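\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\Norm}[1]{\Bigl\lVert #1 \Bigr\rVert}
\newcommand{\modulus}[1]{\lvert #1 \rvert}
\newcommand{\duality}[2]{\langle #1 , #2\rangle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{assumption}[definition]{Assumption}
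\numberwithin{equation}{section}

\title[Functional calculus for positive semigroups]{Limit-case estimates and functional calculus for positive semigroups on Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the negative generator of a bounded positive semigroup on an arbitrary Banach lattice has a bounded $H^\infty$-calculus if its resolvents satisfy two estimates, one of $\ell^1$-type and one of $\ell^\infty$-type. For contraction semigroups, both estimates follow from an order property of norming functionals. We verify this property for mixed-norm Lebesgue spaces, Orlicz spaces, and variable exponent spaces with non-trivial indices. In contrast, on $L^p(L^q)$ with $p\ne q$ we construct a positive, contractive, and analytic semigroup without maximal regularity. For $L^p(L^q)$ with its usual norm, this answers all three parts of a question of Fackler. The proofs use no dilations.
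\end{abstract}

\maketitle

\section{Introduction}

This article is about the functional calculus estimate
\begin{equation}\label{eq:calculus}
  \norm{m(A)} \le C \sup_{\modulus{\arg z}<\theta} \modulus{m(z)},
\end{equation}
where $-A$ generates a $C_0$-semigroup of positive contractions on a Banach lattice $X$. For $X=L^p$ with $1<p<\infty$, two theorems describe the situation. First, \eqref{eq:calculus} holds for every $\theta>\pi/2$ \cite{Duong,HieberPruss}. Second, if the semigroup is also bounded analytic, then \eqref{eq:calculus} holds for some $\theta<\pi/2$, and the equation $\dot x+Ax=u$ has maximal regularity \cite{Weis,KaltonWeis}. The classical proofs combine transference \cite{CoifmanWeiss} with the dilations \cite{AkcogluSucheston,Fendler} that grew out of Akcoglu's ergodic theorem \cite{Akcoglu}.

Fackler asked what remains of this when $L^p$ is replaced by a UMD Banach lattice: does $A$ have a bounded $H^\infty$-calculus, does it have bounded imaginary powers, and is it $R$-analytic \cite[Problem~2]{FacklerSurvey}? Contractivity depends on the norm, and so does the answer. If arbitrary equivalent lattice norms are admitted, then a standard renorming of the semigroup in \cite{FacklerPositive} gives a negative answer (Example~\ref{exa:renorming}). This leaves the problem for the classical lattices with their own norms. To our knowledge, none of its three parts has been decided even on $\ell^p(\ell^q)$. Tensor extensions of semigroups on $L^p$ to $L^p(L^q)$ are well understood \cite{HieberPruss,Xu}, but a general positive contraction on $L^p(L^q)$ mixes the two variables, and Guerre and Raynaud found an obstruction to dilating such operators \cite[Contre-exemple~6.1]{GuerreRaynaud}. Recent work avoids dilations for Akcoglu's inequality on commutative and non-commutative $L^p$-spaces \cite{NCAkcoglu}, and for the maximal regularity of symmetric contraction semigroups \cite{EGH}. Those results concern the $L^p$-scale.

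We show that the two theorems above separate outside this scale. The first one holds on all mixed-norm spaces $L^{p_1}(\cdots(L^{p_n}))$ with $1<p_i<\infty$, on Orlicz and variable exponent spaces with non-trivial indices, and on iterations of these (Corollary~\ref{cor:classical}). Akcoglu's theorem holds there as well (Corollary~\ref{cor:ergodic}). The second theorem fails on $L^p(L^q)$ whenever $p\ne q$ (Theorem~\ref{thm:counterexample}). On these mixed-norm spaces, the answers to Fackler's three questions are therefore yes, yes, and no. We do not treat Lorentz spaces, and we do not decide the question of $R$-analyticity on Orlicz or variable exponent spaces.

Our argument has a parallel in an idea of Arora, Gl\"uck, Paunonen, and Schwenninger \cite{AGPS}: for a positive linear system, estimates in the limit cases $1$ and $\infty$ can follow from order boundedness alone. If the observing functionals lie in one order interval, then the output is controlled by a single positive functional, which is additive on the cone, and an $L^1$-estimate results \cite[Proposition~3.2 and Corollary~3.7]{AGPS}. A similar mechanism appears here for two systems in discrete time. In Section~\ref{sec:norming}, the order interval contains the norming functionals of a decreasing trajectory. This turns contractivity into limit-case estimates for the resolvent. In Section~\ref{sec:calculus}, the order interval contains the states of a system whose input is a convexity defect. This turns the limit-case estimates into \eqref{eq:calculus}, on every Banach lattice and without contractivity (Theorem~\ref{thm:calculus}).

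Section~\ref{sec:contractions} combines the two steps, and Section~\ref{sec:maximal-regularity} contains the counterexample. Two computations are deferred to Appendices~\ref{app:orlicz} and~\ref{app:cone}. We first collect the background that we need.

\subsection*{Sectorial operators}

Let $\Sigma_\theta:=\{z\neq 0:\modulus{\arg z}<\theta\}$. The space $H_0^\infty(\Sigma_\theta)$ consists of the holomorphic functions $m$ on $\Sigma_\theta$ such that $\modulus{m(z)}\le c\min\{\modulus z^\varepsilon,\modulus z^{-\varepsilon}\}$ for some $c,\varepsilon>0$. If $A$ is sectorial of angle less than $\nu$ and $\nu<\theta<\pi$, one sets
\[
  m(A):=\frac{1}{2\pi i}\int_{\partial\Sigma_\nu} m(z)(z-A)^{-1}\dx z .
\]
We say that $A$ has a \emph{bounded $H^\infty(\Sigma_\theta)$-calculus} if \eqref{eq:calculus} holds for all these $m$, and we denote the infimum of such $\theta$ by $\omega_{H^\infty}(A)$. If $A$ is also injective with dense range, the estimate extends to all bounded holomorphic functions, so $A$ has bounded imaginary powers.

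A semigroup is \emph{$R$-analytic} if it has an $R$-bounded holomorphic extension to some sector. For an exponentially stable analytic semigroup on a UMD space, this is equivalent to maximal regularity \cite[Theorem~4.2]{Weis}, and it follows from $\omega_{H^\infty}(A)<\pi/2$ \cite[Theorem~5.3]{KaltonWeis}. On $L^p(L^q)$ with $1<p,q<\infty$, a set of operators is $R$-bounded if and only if its finite families satisfy
\begin{equation}\label{eq:R-bound}
  \Norm{\Bigl(\sum_j\modulus{T_jx_j}^2\Bigr)^{1/2}}\le C\Norm{\Bigl(\sum_j\modulus{x_j}^2\Bigr)^{1/2}},
\end{equation}
and this property passes to the dual operators. See \cite{HNVW} for these facts.

\subsection*{Banach lattices}

Banach lattices are real, and we pass to the complexification whenever complex scalars occur. Dual spaces and dual operators carry a prime. The Riesz--Kantorovich formulae state, for positive vectors and positive functionals, that
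\begin{equation}\label{eq:RK}
  \duality{\sup_i x_i'}{x}=\sup_{\sum_i x_i=x}\sum_i\duality{x_i'}{x_i},
  \qquad
  \duality{x'}{\sup_i x_i}=\sup_{\sum_i x_i'=x'}\sum_i\duality{x_i'}{x_i},
\end{equation}
where all families are finite and all decompositions are positive.

Finitely many vectors always lie in a principal ideal, which is a space of continuous functions by Kakutani's theorem. Continuous positively homogeneous expressions in these vectors are defined pointwise there, and inequalities between them can be checked pointwise \cite[Section~1.d]{LT}. For $x,y\ge0$ and a positive operator $P$, one has $\norm{(xy)^{1/2}}^2\le\norm x\norm y$ and
\begin{equation}\label{eq:jensen}
  P\bigl((xy)^{1/2}\bigr)\le(Px\cdot Py)^{1/2},\qquad
  \bigl((Px)^2+(Py)^2\bigr)^{1/2}\le P\bigl((x^2+y^2)^{1/2}\bigr).
\end{equation}
Indeed, $2(xy)^{1/2}=\inf_{\lambda>0}(\lambda x+\lambda^{-1}y)$ and $(x^2+y^2)^{1/2}=\sup_\alpha(x\cos\alpha+y\sin\alpha)$. We also use the inequality \cite[Proposition~1.d.2]{LT}
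\begin{equation}\label{eq:CS}
  \sum_j\duality{\modulus{x_j'}}{\modulus{x_j}}\le
  \Norm{\Bigl(\sum_j\modulus{x_j'}^2\Bigr)^{1/2}}\,\Norm{\Bigl(\sum_j\modulus{x_j}^2\Bigr)^{1/2}}.
\end{equation}

\section{Order properties of norming functionals}\label{sec:norming}

In Section~\ref{sec:decreasing}, we isolate a property of a lattice norm that yields an $\ell^1$-estimate for all positive contractions. In Section~\ref{sec:function-spaces}, we verify it in concrete spaces.

\subsection{Positive systems with decreasing inputs}\label{sec:decreasing}

Let $Y$ be a Banach lattice and $0\ne z\in Y_+$. By a \emph{norming functional} of $z$ we mean a positive $z'\in Y'$ with $\norm{z'}=1$ and $\duality{z'}{z}=\norm z$. One obtains such a functional by taking the modulus of a Hahn--Banach functional.

\begin{definition}
The lattice $Y$ satisfies the \emph{chain condition} with constant $\kappa$ if
\[
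  \norm{z_1'\vee\dots\vee z_n'}\le\kappa
\]
whenever $z_1\ge\dots\ge z_n\ge0$, $0<\norm{z_1}\le2\norm{z_n}$, and each $z_i'$ is a norming functional of $z_i$.
\end{definition}

On $L^p$ this holds with $\kappa=2^{p-1}$, because $z\mapsto z^{p-1}$ is monotone. Norms for which a power has a monotone gradient are used in online optimisation \cite{KMS}. The chain condition asks for less, and we need this, since the gradient of a mixed norm raised to a power need not be monotone.

\begin{theorem}\label{thm:decreasing}
Let $Y$ satisfy the chain condition with constant $\kappa$, and let $S$ be a positive contraction on $Y$. If $u_0\ge u_1\ge\dots\ge0$ and $\sum_k\norm{u_k}<\infty$, then
\[
  \Norm{\sum_{k\ge0}S^ku_k}\le2\kappa\Norm{\sum_{k\ge0}u_k}.
\]
\end{theorem}

For $Y=L^p$, this is a dual form of Akcoglu's inequality, for which a proof without dilations is already given in \cite{NCAkcoglu}. The telescoping below resembles Garsia's proof of the dual Doob inequality \cite{Garsia}.

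\begin{proof}[Proof of Theorem~\ref{thm:decreasing}]
The vectors $z_k:=\sum_{i\ge0}S^iu_{k+i}$ decrease, converge to $0$, and satisfy $z_k=Sz_{k+1}+u_k$. We may assume that $z_0\ne0$. Let $n$ be the first index with $\norm{z_n}<\norm{z_0}/2$. For $k<n$, choose a norming functional $z_k'$ of $z_k$, and let $e'$ be the supremum of these functionals. Then $\norm{e'}\le\kappa$, and for $k<n$,
\[
  \norm{z_k}=\duality{z_k'}{Sz_{k+1}}+\duality{z_k'}{u_k}\le\norm{z_{k+1}}+\duality{e'}{u_k}.
\]
Summation gives $\norm{z_0}/2\le\duality{e'}{\sum_{k<n}u_k}\le\kappa\norm{\sum_k u_k}$.
\end{proof}

\subsection{The chain condition in function spaces}\label{sec:function-spaces}

Let $(\Omega,\mu)$ be $\sigma$-finite. Let $\Phi:\Omega\times[0,\infty)\to[0,\infty)$ be measurable in the first variable and convex in the second, with $\Phi(\omega,t)=0$ if and only if $t=0$. We assume that there are $1<a\le b<\infty$ such that, for all $\omega$,
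\begin{equation}\label{eq:indices}
  t^{-a}\Phi(\omega,t)\text{ is non-decreasing}\quad\text{and}\quad t^{-b}\Phi(\omega,t)\text{ is non-increasing}.
\end{equation}
Put $\rho(x):=\int_\Omega\Phi(\omega,\modulus{x(\omega)})\dx\mu$. The \emph{Musielak--Orlicz space} $L^\Phi:=\{x:\rho(x)<\infty\}$ carries the Luxemburg norm, whose unit ball is $\{\rho\le1\}$. It is reflexive, and its dual under the integral pairing is the space of the complementary function with the Orlicz norm \cite{Musielak}.

For a Banach function space $E$ and a Banach lattice $F$, let $E(F)$ be the lattice of strongly measurable $F$-valued functions $x$ with $\norm{x(\cdot)}_F\in E$. If $E$ and $F$ are reflexive, then so is $E(F)$, and $E(F)'=E'(F')$ isometrically \cite[Chapter~3]{Lin}.

\begin{definition}
The class $\calO$ consists of all lattices $E_1(E_2(\cdots(E_n)))$, where each $E_i$ is a space $L^\Phi$ as above or the dual of such a space.
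\end{definition}

This class is closed under duality. It contains the mixed-norm Lebesgue spaces with exponents in $(1,\infty)$ and the spaces $L^{p(\cdot)}$ with $1<\inf p\le\sup p<\infty$. It also contains the Orlicz spaces whose Young function satisfies $\Delta_2$ and $\nabla_2$ globally, with either of the two usual norms.

\begin{theorem}\label{thm:chain}
Every space in $\calO$ satisfies the chain condition.
\end{theorem}

The proof rests on the following pointwise comparison, which is shown in Appendix~\ref{app:orlicz}. We use the convention $0/0=0$.

\begin{lemma}\label{lem:orlicz}
Let $E=L^\Phi$ or $E=(L^\Phi)'$. There are $C,\alpha>0$ with the following property. If $0\le z\le w$ and $0<\norm w\le2\norm z$, and if $z'$ and $w'$ are norming functionals of $z$ and $w$, then $z'\le C(z/w)^\alpha w'$ almost everywhere.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
The lattice $\bbR$ satisfies the chain condition. By induction, it suffices to consider $E(F)$, where $E$ is as in Lemma~\ref{lem:orlicz} and $F$ is reflexive and satisfies the chain condition with constant $\kappa$.

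Let $z_1\ge\dots\ge z_n\ge0$ in $E(F)$ with $0<\norm{z_1}\le2\norm{z_n}$, and let $z_i'\in E'(F')$ be norming functionals. Set $r_i:=\norm{z_i(\cdot)}_F$ and $r_i':=\norm{z_i'(\cdot)}_{F'}$. Equality holds throughout in
\[
  \norm{z_i}=\int_\Omega\duality{z_i'(\omega)}{z_i(\omega)}\dx\mu\le\int_\Omega r_i'r_i\dx\mu\le\norm{z_i}.
\]
Thus $r_i'$ is a norming functional of $r_i$, and Lemma~\ref{lem:orlicz} gives $r_i'\le C(r_i/r_1)^\alpha r_1'$. Moreover, for almost every $\omega$ with $r_i'(\omega)>0$, we have $r_i(\omega)>0$, and $z_i'(\omega)/r_i'(\omega)$ is a norming functional of $z_i(\omega)$.

Fix $\omega$ outside the exceptional null sets. For $k\ge0$, let $I_k$ be the set of those $i$ for which $r_i'(\omega)>0$ and $2^{-k-1}<r_i(\omega)/r_1(\omega)\le2^{-k}$. The chain condition in $F$ applies to $(z_i(\omega))_{i\in I_k}$ whenever $I_k\neq\emptyset$, so
\[
  \Norm{\sup_{i\in I_k}z_i'(\omega)}_{F'}\le\kappa C2^{-k\alpha}r_1'(\omega).
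\]
We sum over $k$ and take the norm in $E'$ to obtain $\norm{\sup_i z_i'}\le\kappa C/(1-2^{-\alpha})$.
\end{proof}

\section{Functional calculus from limit-case estimates}\label{sec:calculus}

In this section, the Banach lattice $X$ is arbitrary. We call a family $(P(t))_{t\ge0}$ of bounded operators a \emph{resolvent family} if $P(0)=I$ and
\begin{equation}\label{eq:resolvent}
  (t-s)P(s)P(t)=tP(t)-sP(s)\qquad(s,t\ge0).
\end{equation}
The operators in such a family commute. The examples we need are $(I+tA)^{-1}$ and its dual. A positive resolvent family satisfies the \emph{limit-case estimates} with constant $K$ if
\begin{equation}\label{eq:limit-cases}
  \Norm{\sum_iP(t_i)x_i}\le K\Norm{\sum_ix_i}
  \qquad\text{and}\qquad
  \Norm{\sup_iP(t_i)x}\le K\norm x
\end{equation}
for all finite families $t_i\ge0$ and all $x,x_i\in X_+$. By \eqref{eq:RK}, each of these two estimates for $P$ is equivalent to the other one for $P'$. So \eqref{eq:limit-cases} says that both $P$ and $P'$ satisfy a maximal inequality.

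\begin{theorem}\label{thm:calculus}
Let $-A$ generate a bounded positive $C_0$-semigroup $T$ on a Banach lattice $X$, and assume that $P(t)=(I+tA)^{-1}$ satisfies \eqref{eq:limit-cases}. Then, for each $\theta\in(\pi/2,\pi)$,
\[
  \norm{m(A)}\le C_\theta K^7\norm m_\infty\qquad(m\in H_0^\infty(\Sigma_\theta)),
\]
where $C_\theta$ depends only on $\theta$. The same estimate holds for $m(B)$ whenever $-B$ generates a $C_0$-semigroup $\widetilde T$ on the complexification of $X$ such that $\modulus{\widetilde T(t)x}\le T(t)\modulus x$ for all $t$ and $x$.
\end{theorem}

This is a semigroup counterpart of the theorem of Bourgain and Rubio de Francia \cite{Bourgain,Rubio}, by which a Banach function space is UMD if the lattice Hardy--Littlewood maximal inequality holds for the space and for its dual. Neither estimate in \eqref{eq:limit-cases} can be omitted. The translation semigroup satisfies the first one on $L^1(\bbR)$ and the second one on $C_0(\bbR)$, and its negative generator has no bounded $H^\infty$-calculus on either space.

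We prove the theorem in Section~\ref{sec:proof}. Until then, we work in the following setting.

\begin{assumption}\label{ass:general}
The family $P$ is a positive resolvent family on a Banach lattice $X$ and satisfies \eqref{eq:limit-cases}. The family $Q$ is a resolvent family on the complexification, and $\modulus{Q(t)x}\le P(t)\modulus x$ for all $t$ and $x$. We fix $r>0$ and $N\in\bbN$, and write
\[
  P_j:=P(2^jr),\qquad Q_j:=Q(2^jr),\qquad R_j:=\tfrac12(I+P_{j+1}).
\]
\end{assumption}

The dual families $P'$ and $Q'$ satisfy Assumption~\ref{ass:general} on $X'$ with the same constant $K$.

\subsection{Order-bounded trajectories}

The next result is an $\ell^1$-estimate for the input of a positive system whose state stays in an order interval.

\begin{proposition}\label{prop:trajectory}
Suppose that Assumption~\ref{ass:general} holds. Let $u_0,\dots,u_{N-1}\in X_+$, and define
\[
  z_0:=0,\qquad z_{j+1}:=R_jz_j+u_j .
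\]
If $z_j\le e$ for all $j\le N$, then $\norm{\sum_{j<N}P_ju_j}\le2K\norm e$.
\end{proposition}

For the proof, we need some consequences of the resolvent identity.

\begin{lemma}\label{lem:algebra}
Under Assumption~\ref{ass:general}, the following hold.
\begin{enumerate}[\upshape(a)]
\item $P_{j+1}=R_jP_j$ and $Q_{j+1}=\frac12(I+Q_{j+1})Q_j$.
\item $R_{j-1}\cdots R_0=2^{-j}I+(1-2^{-j})P_j$.
\item If $x\ge0$ and $F_j:=\sup_{j\le k\le N}P_kx$, then $F_{j+1}\le R_jF_j$ for $j<N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion~(a) is \eqref{eq:resolvent} with $t=2s$, and (b) follows from (a) by induction.

(c) Let $j<k\le N$ and $n:=2^{k-j}\ge2$. By \eqref{eq:resolvent}, we have $(n-2)P_{j+1}P_k=nP_k-2P_{j+1}$. Together with (a), this gives
\[
  (n-1)P_k=R_j\bigl(P_j+(n-2)P_k\bigr).
\]
Since $P_jx\le F_j$ and $P_kx\le F_j$, we conclude that $P_kx\le R_jF_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trajectory}]
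Let $x'\in X'_+$ and $G_j:=\sup_{j\le k\le N}P_k'x'$. These functionals decrease in $j$, and $\norm{G_0}\le K\norm{x'}$. Lemma~\ref{lem:algebra}(c), applied on $X'$, gives $G_{j+1}\le R_j'G_j$. As $z_j\ge0$, it follows that
\[
  \duality{x'}{P_ju_j}\le\duality{G_j}{z_{j+1}-R_jz_j}\le\duality{G_j}{z_{j+1}}-\duality{G_{j+1}}{z_j}.
\]
We sum over $j<N$ and collect the terms that contain the same state:
\[
  \sum_{j<N}\duality{x'}{P_ju_j}\le\duality{G_{N-1}}{z_N}+\sum_{j=1}^{N-1}\duality{G_{j-1}-G_{j+1}}{z_j}.
\]
All functionals on the right are positive, so we may replace each state by $e$. The sum then telescopes to $\duality{G_0+G_1-G_N}{e}\le2K\norm{x'}\norm e$.
\end{proof}

\subsection{Square functions}

Proposition~\ref{prop:trajectory} leads to a Littlewood--Paley inequality.

\begin{theorem}\label{thm:square}
Suppose that Assumption~\ref{ass:general} holds. Then every $x$ in the complexification of $X$ satisfies
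\[
  \Norm{\Bigl(\sum_{j=0}^{N-1}\modulus{Q_j(Q_j-Q_{j+1})x}^2\Bigr)^{1/2}}\le8K^3\norm x .
\]
\end{theorem}

Two devices in the proof are familiar from other settings. Convexity is used to bound differences of ergodic averages in \cite{AvigadRute}, and a running maximum is carried as an extra variable in Burkholder's proof of the Davis inequality \cite{Burkholder}. We also need the following lemma.

\begin{lemma}\label{lem:l2}
Suppose that Assumption~\ref{ass:general} holds, and consider finitely many $t_i\ge0$ and $w_i\in X_+$. Put $s:=(\sum_i(P(t_i)w_i)^2)^{1/2}$.
\begin{enumerate}[\upshape(a)]
\item If $e,v_i\in X_+$ and $w_i\le(ev_i)^{1/2}$, then $\norm s^2\le K\norm e\,\norm{\sum_iP(t_i)v_i}$.
\item One always has $\norm s\le K\norm{(\sum_iw_i^2)^{1/2}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\tilde e:=\sup_iP(t_i)e$. By \eqref{eq:jensen}, we have $P(t_i)w_i\le(\tilde e\cdot P(t_i)v_i)^{1/2}$. Hence $s\le(\tilde e\cdot\sum_iP(t_i)v_i)^{1/2}$, and it remains to use $\norm{\tilde e}\le K\norm e$.

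(b) Apply (a) with $e:=(\sum_iw_i^2)^{1/2}$ and $v_i:=w_i^2/e$. Then $\sum_iv_i=e$, so the first estimate in \eqref{eq:limit-cases} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
For $0\le j\le N$, define
\[
  f_j:=Q_jx,\qquad F_j:=\sup_{j\le k\le N}P_k\modulus x,\qquad h_j:=(F_j^2+\modulus{f_j}^2)^{1/2}.
\]
Then $\modulus{f_j}\le F_j$ and $h_j\le\sqrt2F_0$. Let $e:=\sqrt2\,(F_0\vee P_0F_0\vee\dots\vee P_NF_0)$. Two applications of \eqref{eq:limit-cases} give $\norm e\le\sqrt2K^2\norm x$. Also, $R_jh_j\le e$ for $j<N$. As the input of our system we take
\[
  u_j:=R_jh_j-h_{j+1}\qquad(j<N).
\]

We claim that $u_j\ge0$ and that
\begin{equation}\label{eq:defect}
  \modulus{f_j-f_{j+1}}\le(10\,e\,v_j)^{1/2},\qquad\text{where }v_j:=u_j+F_j-F_{j+1}.
\end{equation}
Represent the finitely many vectors involved as continuous functions, and consider the pairs $a:=(F_j,f_j)$ and $b:=(P_{j+1}F_j,Q_{j+1}f_j)$. Both take values in the cone $\{(t,\xi)\in\bbR\times\bbC:\modulus\xi\le t\}$. By Lemma~\ref{lem:algebra}(a),
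\[
  \tfrac12(a+b)=(R_jF_j,f_{j+1}),\qquad\tfrac12(a-b)=(F_j-R_jF_j,f_j-f_{j+1}).
\]
By Lemma~\ref{lem:algebra}(c), we have $\modulus{f_{j+1}}\le F_{j+1}\le R_jF_j\wedge F_j$. So Lemma~\ref{lem:cone} applies pointwise with $s=F_{j+1}$. With $\sigma:=\frac12(\modulus a+\modulus b)$, it yields $h_{j+1}\le\sigma$ and
\[
  \modulus{f_j-f_{j+1}}^2\le10\,\sigma\,(\sigma-h_{j+1}+F_j-F_{j+1}).
\]
Now $\modulus a=h_j$, while domination and \eqref{eq:jensen} give $\modulus b\le P_{j+1}h_j$. Hence $\sigma\le R_jh_j\le e$, and the claim follows.

The states that belong to the input $(u_j)$ in Proposition~\ref{prop:trajectory} are
\[
  z_j=R_{j-1}\cdots R_0h_0-h_j,
\]
and $z_j\le e$ by Lemma~\ref{lem:algebra}(b). That proposition and the first estimate in \eqref{eq:limit-cases} thus imply
\[
  \Norm{\sum_{j<N}P_jv_j}\le2K\norm e+K\norm{F_0-F_N}\le3K\norm e .
\]
Finally, $\modulus{Q_j(f_j-f_{j+1})}\le P_j\modulus{f_j-f_{j+1}}$. By \eqref{eq:defect} and Lemma~\ref{lem:l2}(a), the square of the norm in the theorem is at most $30K^2\norm e^2\le60K^6\norm x^2$.
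\end{proof}

\subsection{The $H^\infty$-calculus}\label{sec:proof}

We pass from square functions on $X$ and $X'$ to the calculus along the lines of \cite{CDMY,KaltonWeis}. We give the details because $X$ need not have finite cotype.

\begin{proof}[Proof of Theorem~\ref{thm:calculus}]
It suffices to treat $B$. The Laplace representation of the resolvent gives
\begin{equation}\label{eq:domination}
  \modulus{\lambda(\lambda+B)^{-1}x}\le\frac{\modulus\lambda}{\re\lambda}\,P(1/\re\lambda)\modulus x\qquad(\re\lambda>0).
\end{equation}
In particular, Assumption~\ref{ass:general} holds with $Q(t):=(I+tB)^{-1}$. Set
\[
  \psi(z):=\frac{z}{(1+z)^2(1+2z)},\qquad c:=\int_0^\infty\psi(t)^3\,\frac{\mathrm dt}{t}>0 .
\]
Then $\psi(tB)=Q(t)(Q(t)-Q(2t))$. Fix $\nu\in(\pi/2,\theta)$ and $m\in H_0^\infty(\Sigma_\theta)$. By analytic continuation, $\int_0^\infty\psi(tz)^3\,\mathrm dt/t=c$ on $\Sigma_\theta$, so $c\,m(B)=\int_0^\infty m(B)\psi(tB)^3\,\mathrm dt/t$. We insert the Cauchy integral for $m(B)\psi(tB)$ and rescale its variable. This gives the absolutely convergent integral
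\begin{equation}\label{eq:representation}
  c\,m(B)=\frac1{2\pi i}\int_{\partial\Sigma_\nu}\psi(z)\int_0^\infty m(z/t)\,\psi(tB)\,z(z-tB)^{-1}\psi(tB)\,\frac{\mathrm dt}{t}\,\frac{\mathrm dz}{z}.
\end{equation}

Fix $z\in\partial\Sigma_\nu\setminus\{0\}$ and $r\in[1,2)$, and let $t_j:=2^jr$ for $j\in\bbZ$. The operator $z(z-t_jB)^{-1}$ is the one in \eqref{eq:domination} for $\lambda=-z/t_j$, and here $\modulus\lambda/\re\lambda=1/\modulus{\cos\nu}$. We apply \eqref{eq:CS}, then Lemma~\ref{lem:l2}(b), and then Theorem~\ref{thm:square} on both $X$ and $X'$. For every finite interval $J\subseteq\bbZ$, we obtain
\[
  \sum_{j\in J}\bigl|\duality{\psi(t_jB)'x'}{z(z-t_jB)^{-1}\psi(t_jB)x}\bigr|\le\frac{64K^7}{\modulus{\cos\nu}}\norm x\norm{x'}.
\]
Let $J$ increase to $\bbZ$ and integrate over $r\in[1,2)$ with respect to $\mathrm dr/r$. It follows that the inner integral in \eqref{eq:representation} has norm at most $64K^7\norm m_\infty/\modulus{\cos\nu}$. Since $\psi(z)/z$ is integrable on $\partial\Sigma_\nu$, the proof is complete.
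\end{proof}

\section{Applications to positive contractions}\label{sec:contractions}

We now combine the previous two sections.

\begin{theorem}\label{thm:contractions}
Let $X$ be a Banach lattice such that $X$ and $X'$ satisfy the chain condition with constant $\kappa$. If $-A$ generates a positive contraction $C_0$-semigroup on $X$, then $(I+tA)^{-1}$ satisfies \eqref{eq:limit-cases} with $K=2\kappa$. In particular, the conclusions of Theorem~\ref{thm:calculus} hold.
\end{theorem}

\begin{proof}
Since $P(t):=(I+tA)^{-1}\to I$ strongly as $t\downarrow0$, it suffices to consider $t_i>0$. Choose $0<h<\min_it_i$. Then $S:=P(h)$ is a positive contraction, and the Neumann series gives $P(t_i)=\frac h{t_i}\sum_{k\ge0}(1-\frac h{t_i})^kS^{k+1}$. For $x_i\ge0$, we therefore have
\[
  \sum_iP(t_i)x_i=S\sum_{k\ge0}S^ku_k,\qquad\text{where }u_k:=\sum_i\frac h{t_i}\Bigl(1-\frac h{t_i}\Bigr)^kx_i .
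\]
The sequence $(u_k)$ decreases, and its sum is $\sum_ix_i$. So Theorem~\ref{thm:decreasing} gives the first estimate in \eqref{eq:limit-cases}. The same argument applies to $P'$ on $X'$, and by \eqref{eq:RK} this gives the second estimate on $X$.
\end{proof}

By Theorem~\ref{thm:chain}, the first two parts of Fackler's problem have a positive answer throughout the class $\calO$.

\begin{corollary}\label{cor:classical}
Let $X\in\calO$, for instance $X=L^p(L^q)$ with $1<p,q<\infty$. If $-A$ generates a positive contraction $C_0$-semigroup on $X$, then $A$ has a bounded $H^\infty(\Sigma_\theta)$-calculus for each $\theta\in(\pi/2,\pi)$, with a constant that depends only on $X$ and $\theta$. If $A$ is injective, then it has bounded imaginary powers.
\end{corollary}

For the last assertion, recall that an injective sectorial operator on a reflexive space has dense range. The chain condition in Theorem~\ref{thm:contractions} cannot be replaced by the UMD property.

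\begin{example}\label{exa:renorming}
For distinct $p,q\in(1,\infty)$, Fackler \cite{FacklerPositive} constructed a positive bounded analytic semigroup $T$ on $\ell^p(\ell^q)$ whose negative generator $A$ is not $R$-sectorial. The semigroup is contractive for the equivalent lattice norm $x\mapsto\sup_{t\ge0}\norm{T(t)\modulus x}$. Yet $A$ has neither a bounded $H^\infty$-calculus nor bounded imaginary powers, since each of these implies $R$-sectoriality on a UMD space; see \cite[Section~2]{FacklerSurvey}.
\end{example}

Akcoglu's theorem extends to the same class of spaces.

\begin{corollary}\label{cor:ergodic}
Let $S$ be a positive contraction on $X\in\calO$, and let $M_n:=\frac1n\sum_{k<n}S^k$. For every $x\in X$, the sequence $(M_nx)$ is order convergent, hence convergent almost everywhere, and $\norm{\sup_n\modulus{M_nx}}\le C_X\norm x$.
\end{corollary}

\begin{proof}
Given finitely many $x_n'\in X'_+$, apply Theorem~\ref{thm:decreasing} to $S'$ and $u_k:=\sum_{n>k}x_n'/n$. This gives $\norm{\sum_nM_n'x_n'}\le2\kappa\norm{\sum_nx_n'}$. The maximal inequality follows from \eqref{eq:RK}, because increasing bounded sequences in a reflexive lattice converge.

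Consequently, the vectors $x$ with $\norm{\sup_{n,l\ge N}\modulus{M_nx-M_lx}}\to0$ as $N\to\infty$ form a closed subspace, which contains the fixed vectors of $S$. By the mean ergodic theorem, it remains to show that it contains every $x=y-Sy$. Due to \eqref{eq:indices}, $L^\Phi$ satisfies an upper $a$-estimate and a lower $b$-estimate. So $L^\Phi$ and its dual are $r$-convex for all $r>1$ close to $1$ \cite[Section~1.f]{LT}, and then so is $X$. Therefore
\[
  \Norm{\sup_{n\ge N}\modulus{M_nx}}\le C\Bigl(\sum_{n\ge N}(2\norm y/n)^r\Bigr)^{1/r}\to0.\qedhere
\]
\end{proof}

\section{Maximal regularity on mixed-norm spaces}\label{sec:maximal-regularity}

On $L^p$, bounded analyticity lowers the angle in Corollary~\ref{cor:classical} below $\pi/2$. On mixed-norm spaces it does not.

\begin{theorem}\label{thm:counterexample}
Let $p,q\in(1,\infty)$ be distinct, let $F$ be an infinite-dimensional $L^q$-space over a $\sigma$-finite measure, and let $X=\ell^p(F)$ or $X=L^p(\bbR;F)$, with the usual norm. For every $\omega\in(0,\pi/2)$, there is a positive $C_0$-semigroup $T$ on $X$, with generator $-A$, such that:
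\begin{enumerate}[\upshape(a)]
\item $\norm{T(t)}\le e^{-t}$ for $t\ge0$, and $T$ has a bounded holomorphic extension to $\Sigma_{\pi/2-\omega}$.
\item $T$ is not $R$-analytic.
\end{enumerate}
In particular, $A$ does not have maximal regularity, and $\omega_{H^\infty}(A)=\pi/2$ although $A$ is sectorial of angle at most $\omega$.
\end{theorem}

Earlier positive counterexamples are of a different kind. The one in \cite{FacklerPositive} has no bounded $H^\infty$-calculus, so by Corollary~\ref{cor:classical} it cannot be contractive for the usual norm. The one in \cite{LvNVW} acts on $\ell^1(\ell^r)$, which is not UMD. A gap between the angles of sectoriality and of the calculus was first found by Kalton \cite{Kalton}.

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
The final assertion follows from (a), (b), Corollary~\ref{cor:classical}, and the results recalled in the introduction. By duality, we may assume that $q<p$. We may also assume that $X=\ell^p(F)$, since an example on this space acts pointwise on $L^p((0,1);\ell^p(F))\cong L^p(\bbR;F)$.

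\emph{Construction.} Choose $\delta\in(0,1)$ so small that $\varepsilon:=\delta^{1/q-1/p}+2\delta^{1-1/p}$ satisfies $2\varepsilon\le\sin\omega$. Endow $\Omega:=\bbN_0$ with the probability weights $\mu_k:=(1-\delta)\delta^k$. For scalar- or vector-valued functions $\varphi$ on $\Omega$, define
\[
  (W\varphi)(k):=\delta^{1/q}\varphi(k+1),\qquad(M\varphi)(k):=\delta\varphi(k+1)+(1-\delta)\varphi(0),
\]
and let $E\varphi$ be the constant function with value $\sum_k\mu_k\varphi(k)$. The operator $M$ is positive and preserves constants and the integral. Hence $ME=EM=E$, and $M$ is a contraction on $L^{p/q}(\Omega)$. For scalar $\varphi$, convexity gives
\begin{equation}\label{eq:q-domination}
  \modulus{W\varphi}^q\le M\modulus\varphi^q\qquad\text{and}\qquad\modulus{M\varphi}^q\le M\modulus\varphi^q .
\end{equation}
Moreover, $((M-E)\varphi)(k)=\delta\varphi(k+1)-\sum_{l\ge1}\mu_l\varphi(l)$. As $\mu_{k+1}=\delta\mu_k$ and $\sum_{l\ge1}\mu_l=\delta$, we obtain on $L^p(\Omega;Z)$, for every Banach space $Z$,
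\begin{equation}\label{eq:small}
  \norm W\le\delta^{1/q-1/p}\qquad\text{and}\qquad\norm{M-E}\le2\delta^{1-1/p}.
\end{equation}

Let $X_N:=L^p(\Omega^N;F)$. The $\ell^p$-sum of these spaces over $N\ge1$ is lattice isometric to $\ell^p(F)$. For $1\le j\le N$, write $W_j$, $M_j$, and $E_j$ for the above operators acting in the $j$-th variable of $\Omega^N$. Choose disjoint sets $B_1,B_2,\dots$ in the measure space of $F$ and unit vectors $b_j\in F_+$ supported in $B_j$. On $X_N$, set
\[
  V_j:=\one_{B_j}W_j+\one_{B_j^c}M_j,\qquad\Pi_j:=\one_{B_j^c}E_j .
\]
The operators $V_1,\dots,V_N$ are positive and commute. By \eqref{eq:q-domination}, we have $\norm{(V_jx)(\cdot)}_F^q\le M_j(\norm{x(\cdot)}_F^q)$. Taking the norm in $L^{p/q}(\Omega^N)$ shows that $V_j$ is a contraction. Define
\[
  T_N(z):=e^{-z}\prod_{j=1}^N\exp\bigl(-2^jz(I-V_j)\bigr),\qquad T(z):=\bigoplus_{N\ge1}T_N(z).
\]

(a) For $t\ge0$, each factor $\exp(-t(I-V_j))$ is a positive contraction. So $T$ is a positive $C_0$-semigroup with $\norm{T(t)}\le e^{-t}$. Next, $\Pi_j$ is a contractive projection with $V_j\Pi_j=\Pi_jV_j=\Pi_j$, and $\norm{V_j-\Pi_j}\le\varepsilon$ by \eqref{eq:small}. Thus
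\[
  \exp\bigl(-z(I-V_j)\bigr)=\Pi_j+e^{-z}\exp\bigl(z(V_j-\Pi_j)\bigr)(I-\Pi_j).
\]
For $z\in\Sigma_{\pi/2-\omega}$ we have $\re z\ge2\varepsilon\modulus z$, so this operator has norm at most $1+2e^{-\varepsilon\modulus z}$. Its norm is also at most $e^{2\modulus z}$. Therefore
\[
  \log\norm{T_N(z)}\le2\sum_{j\in\bbZ}\min\bigl\{2^j\modulus z,\;e^{-\varepsilon2^j\modulus z}\bigr\},
\]
which is bounded independently of $z$ and $N$. Hence the direct sum is bounded and holomorphic on $\Sigma_{\pi/2-\omega}$.

(b) Assume that the operators $T(z)$ with $z\in\Sigma_\alpha$ satisfy \eqref{eq:R-bound} for some $\alpha\in(0,\pi/2-\omega)$. Fix $z\in\Sigma_\alpha$ and a finitely supported $\varphi:\Omega\to\bbC$. The function $\varphi_z:=e^{-z(I-W)}\varphi$ is finitely supported as well. Define $x_1,\dots,x_N\in X_N$ by $x_j(s):=\varphi(s_j)b_j$. Every $V_i$ with $i\ne j$ fixes all vectors of this form, while $V_j$ replaces $\varphi$ by $W\varphi$. Hence
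\[
  (T_N(2^{-j}z)x_j)(s)=e^{-2^{-j}z}\varphi_z(s_j)b_j .
\]
As the vectors $b_j$ are disjoint, \eqref{eq:R-bound} becomes
\[
  \Norm{\Bigl(\frac1N\sum_{j=1}^N\bigl|e^{-2^{-j}z}\varphi_z(s_j)\bigr|^q\Bigr)^{1/q}}_{L^p(\Omega^N)}\le C\Norm{\Bigl(\frac1N\sum_{j=1}^N\modulus{\varphi(s_j)}^q\Bigr)^{1/q}}_{L^p(\Omega^N)}.
\]
Let $N\to\infty$. The law of large numbers and bounded convergence give $\norm{\varphi_z}_{L^q(\Omega)}\le C\norm\varphi_{L^q(\Omega)}$. By density, $e^{-z(I-W)}$ has norm at most $C$ on $L^q(\Omega)$ for all $z\in\Sigma_\alpha$.

However, every $\lambda$ with $\modulus\lambda<1$ is an eigenvalue of $W$ on $L^q(\Omega)$, with eigenfunction $k\mapsto\lambda^k\delta^{-k/q}$. So this norm is at least $e^{\modulus z-\re z}$, which is unbounded on $\Sigma_\alpha$. This is a contradiction.
\end{proof}

\appendix

\section{Norming functionals in Musielak--Orlicz spaces}\label{app:orlicz}

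We prove the comparison that was used in Section~\ref{sec:function-spaces}. The variable $\omega$ is suppressed in the notation.

\begin{proof}[Proof of Lemma~\ref{lem:orlicz}]
Let $x\in L^\Phi$ and $y\in(L^\Phi)'$ be positive unit vectors with $\int xy\dx\mu=1$. Then $\rho(x)=1$, and $x$ maximises $v\mapsto\int vy\dx\mu$ under the convex constraint $\rho(v)\le1$. Since $\rho(0)<1$, the Lagrange multiplier theorem provides $\lambda\ge0$ such that
\[
  \int(v-x)y\dx\mu\le\lambda\bigl(\rho(v)-\rho(x)\bigr)\qquad(v\in L^\Phi).
\]
Take $v=x+(\tau-1)\one_Gx$ for a measurable set $G$, use \eqref{eq:indices}, and let $\tau\to1$ from either side. This shows that $\lambda a\Phi(x)\le xy\le\lambda b\Phi(x)$ almost everywhere. Integration gives $\lambda a\le1\le\lambda b$. Next take $v=x+\tau u$, where $u\ge0$ is disjoint from $x$ and $0<\tau<1$. Then $\tau\int uy\dx\mu\le\lambda\tau^a\rho(u)$, and letting $\tau\downarrow0$ shows that $y$ vanishes where $x$ does. With $g(t):=\Phi(t)/t$ and $g(0):=0$, we have proved
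\[
  \frac ab\,g(x)\le y\le\frac ba\,g(x).
\]

The function $g$ is an increasing bijection of $[0,\infty)$. For $E=L^\Phi$, put $h:=g$ and $(\alpha,\beta):=(a-1,b-1)$. For $E=(L^\Phi)'$, put $h:=g^{-1}$ and $(\alpha,\beta):=(\frac1{b-1},\frac1{a-1})$. In both cases, $t^{-\alpha}h(t)$ is non-decreasing and $t^{-\beta}h(t)$ is non-increasing. Hence there is $c=c(a,b)$ such that every norming functional $z'$ of a non-zero $z\in E_+$ satisfies
\[
  c^{-1}h(z/\norm z)\le z'\le c\,h(z/\norm z).
\]
For $z$ and $w$ as in the lemma, we have $z/\norm z\le2(z/w)\,w/\norm w$ and $z/w\le1$. Therefore
\[
  z'\le c\,2^\beta(z/w)^\alpha h(w/\norm w)\le c^22^\beta(z/w)^\alpha w'.\qedhere
\]
\end{proof}

\section{A convexity inequality in the ice-cream cone}\label{app:cone}

The following estimate was applied pointwise in the proof of Theorem~\ref{thm:square}. We write $\modulus{\,\cdot\,}$ for the Euclidean norm on $\bbR\times\bbC$.

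\begin{lemma}\label{lem:cone}
Let $a$ and $b$ lie in $\{(t,\xi)\in\bbR\times\bbC:\modulus\xi\le t\}$, and write
\[
  \tfrac12(a+b)=(t,\xi),\qquad\tfrac12(a-b)=(\tau,\eta),\qquad\sigma:=\tfrac12(\modulus a+\modulus b).
\]
Let $\modulus\xi\le s\le\min\{t,t+\tau\}$ and $h:=(s^2+\modulus\xi^2)^{1/2}$. Then $h\le\sigma$ and
\[
  \modulus\eta^2\le10\,\sigma\bigl((\sigma-h)+(t+\tau-s)\bigr).
\]
\end{lemma}

\begin{proof}
Put $c:=(t,\xi)$ and $d:=(\tau,\eta)$. Then $h\le\modulus c\le\sigma$ and $\modulus\tau\le\sigma$. If $c=0$, then $a=b=0$ and the claim is trivial. Otherwise, write $d=\lambda c/\modulus c+d^\perp$, where $\lambda\in\bbR$ and $d^\perp$ is orthogonal to $c$.

Let $\tilde b$ be the reflection of $b=c-d$ in the line through $c$. Then $a+\tilde b=2(c+d^\perp)$, so $\modulus c^2+\modulus{d^\perp}^2\le\sigma^2$. It follows that $\modulus{d^\perp}^2\le2\sigma(\sigma-\modulus c)$. Since $t\ge\modulus c/\sqrt2$, the first coordinate of $d$ gives $\modulus\lambda\le\sqrt2(\modulus\tau+\modulus{d^\perp})$. Thus
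\[
  \modulus\eta^2\le\lambda^2+\modulus{d^\perp}^2\le4\tau^2+5\modulus{d^\perp}^2\le4\sigma\modulus\tau+10\sigma(\sigma-\modulus c).
\]
The function $u\mapsto(u^2+\modulus\xi^2)^{1/2}$ has derivative at least $1/\sqrt2$ for $u>\modulus\xi$, so
\[
  \modulus\tau\le(t+\tau-s)+(t-s)\le(t+\tau-s)+\sqrt2(\modulus c-h).
\]
The last two estimates and $4\sqrt2\le10$ give the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Akcoglu} M.~A. Akcoglu, A pointwise ergodic theorem in $L_p$-spaces, \emph{Canad. J. Math.} 27 (1975), 1075--1082.

\bibitem{AkcogluSucheston} M.~A. Akcoglu and L.~Sucheston, Dilations of positive contractions on $L_p$ spaces, \emph{Canad. Math. Bull.} 20 (1977), 285--292.

\bibitem{NCAkcoglu} \emph{Akcoglu's maximal ergodic theorem on non-commutative $L_p$-spaces}, preprint, 2026, arXiv:2612.15450.

\bibitem{AGPS} S.~Arora, J.~Gl\"uck, L.~Paunonen, and F.~L. Schwenninger, Limit-case admissibility for positive infinite-dimensional systems, arXiv preprint, April 2024.

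\bibitem{AvigadRute} J.~Avigad and J.~Rute, Oscillation and the mean ergodic theorem for uniformly convex Banach spaces, \emph{Ergodic Theory Dynam. Systems} 35 (2015), 1009--1027.

\bibitem{Bourgain} J.~Bourgain, Extension of a result of Benedek, Calder\'on and Panzone, \emph{Ark. Mat.} 22 (1984), 91--95.

\bibitem{Burkholder} D.~L. Burkholder, The best constant in the Davis inequality for the expectation of the martingale square function, \emph{Trans. Amer. Math. Soc.} 354 (2002), 91--105.

\bibitem{CoifmanWeiss} R.~R. Coifman and G.~Weiss, \emph{Transference methods in analysis}, CBMS Regional Conference Series 31, Amer. Math. Soc., 1977.

\bibitem{CDMY} M.~Cowling, I.~Doust, A.~McIntosh, and A.~Yagi, Banach space operators with a bounded $H^\infty$ functional calculus, \emph{J. Austral. Math. Soc. Ser. A} 60 (1996), 51--89.

\bibitem{Duong} X.~T. Duong, $H_\infty$ functional calculus of second order elliptic partial differential operators on $L^p$ spaces, \emph{Proc. Centre Math. Anal. Austral. Nat. Univ.} 24 (1990), 91--102.

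\bibitem{EGH} M.~Egert, J.~Giesselmann, and M.~Hoffmann, Quantitative maximal $L^p$-regularity for generators of real contraction semigroups, preprint, 2026, arXiv:2610.23357.

\bibitem{FacklerSurvey} S.~Fackler, Regularity properties of sectorial operators: counterexamples and open problems, in \emph{Oper. Theory Adv. Appl.} 250, Birkh\"auser, 2015; numbering as in arXiv:1407.1142.

\bibitem{FacklerPositive} S.~Fackler, Maximal regularity: positive counterexamples on UMD-Banach lattices and exact intervals for the negative solution of the extrapolation problem, \emph{Proc. Amer. Math. Soc.} 144 (2016), 2015--2028.

\bibitem{Fendler} G.~Fendler, Dilations of one parameter semigroups of positive contractions on $L^p$ spaces, \emph{Canad. J. Math.} 49 (1997), 736--748.

\bibitem{Garsia} A.~M. Garsia, \emph{Martingale inequalities: seminar notes on recent progress}, Benjamin, 1973.

\bibitem{GuerreRaynaud} S.~Guerre and Y.~Raynaud, Sur les isom\'etries de $L^p(X)$ et le th\'eor\`eme ergodique vectoriel, \emph{Canad. J. Math.} 40 (1988), 360--391.

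\bibitem{HieberPruss} M.~Hieber and J.~Pr\"uss, Functional calculi for linear operators in vector-valued $L^p$-spaces via the transference principle, \emph{Adv. Differential Equations} 3 (1998), 847--872.

\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis, \emph{Analysis in Banach spaces}, Vols.~II and~III, Springer, 2017 and 2023.

\bibitem{Kalton} N.~J. Kalton, A remark on sectorial operators with an $H^\infty$-calculus, \emph{Contemp. Math.} 321 (2003), 91--99.

\bibitem{KaltonWeis} N.~J. Kalton and L.~Weis, The $H^\infty$-calculus and sums of closed operators, \emph{Math. Ann.} 321 (2001), 319--345.

\bibitem{KMS} T.~Kesselheim, M.~Molinaro, and S.~Singla, Supermodular approximation of norms and applications, in \emph{Proceedings of the 56th ACM Symposium on Theory of Computing}, 2024.

\bibitem{Lin} P.-K. Lin, \emph{K\"othe--Bochner function spaces}, Birkh\"auser, 2004.

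\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces II}, Springer, 1979.

\bibitem{LvNVW} E.~Lorist, J.~van Neerven, M.~Veraar, and L.~Weis, Necessary conditions for deterministic and stochastic maximal regularity, preprint, 2026, arXiv:2608.20266.

\bibitem{Musielak} J.~Musielak, \emph{Orlicz spaces and modular spaces}, Lecture Notes in Math. 1034, Springer, 1983.

\bibitem{Rubio} J.~L. Rubio de Francia, Martingale and integral transforms of Banach space valued functions, in Lecture Notes in Math. 1221, Springer, 1986, 195--222.

\bibitem{Weis} L.~Weis, Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity, \emph{Math. Ann.} 319 (2001), 735--758.

\bibitem{Xu} Q.~Xu, $H^\infty$ functional calculus and maximal inequalities for semigroups of contractions on vector-valued $L_p$-spaces, \emph{Int. Math. Res. Not.} (2015), no.~14, 5715--5732.

\end{thebibliography}

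\end{document}
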